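\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.2cm,vmargin=3.2cm]{geometry}
\usepackage{tikz}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\title{Tight bounds for exploring edge-deficient temporal graphs:\\ what do $k$ missing edges cost?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal graph is a sequence of graphs, called snapshots, on a common set of $n$ vertices. An agent who knows the sequence may cross one edge per time-step and has to visit every vertex. The temporal graph is \emph{$k$-edge-deficient} if each snapshot is connected and lacks at most $k$ edges of the union of all snapshots. Erlebach and Spooner showed that exploring such a graph can take $\Omega(n\log k)$ steps, and Lahtin and Zamaraev recently proved that $\mathcal O(nk\log k)$ steps suffice.

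We close this gap by improving both bounds by a factor of $\sqrt k$. Every $k$-edge-deficient temporal graph with $k\ge2$ can be explored in $\mathcal O(n\sqrt k\log k)$ steps, and this is optimal whenever $n^{\varepsilon}\le k\le n^{2-\varepsilon}$. The upper bound adapts a method that Chakraborty, Dailly, Foucaud and Klasing developed for temporal analogues of Dilworth's theorem: an exchange property of intersecting temporal paths is used to verify the hypothesis of a min--max theorem in a static reachability graph.

We also show that the answer changes if only the missing edges of one fixed spanning tree are counted. In that model the optimal dependence on $k$ is linear.
\end{abstract}

\section{Introduction}\label{sec-intro}

A connected graph on $n$ vertices can be explored in fewer than $2n$ steps, by walking around a spanning tree. Michail and Spirakis~\cite{MS} raised the same question for \emph{temporal graphs}, whose edge set changes at discrete time-steps. The graph present at a given step is called a \emph{snapshot}, and the union of all snapshots is the \emph{underlying graph}. Even when every snapshot is connected, the linear bound fails badly.

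\begin{theorem}[Erlebach, Hoffmann and Kammer~\cite{EHK}]\label{thm-ehk}
In the worst case, exploring an $n$-vertex temporal graph with connected snapshots takes $\Theta(n^2)$ steps.
\end{theorem}

The hard instances are dense graphs of which almost every edge is absent at every step. To measure how far a temporal graph is from being static, Erlebach and Spooner~\cite{ES} called it \emph{$k$-edge-deficient} if every snapshot is connected and lacks at most $k$ edges of the underlying graph. They proved that $\mathcal O(kn\log n)$ steps suffice to explore such a graph and that $\Omega(n\log k)$ steps can be necessary. Lahtin and Zamaraev~\cite{LZ} improved the upper bound to $\mathcal O(nk\log k)$. Thus exploration takes linear time for each fixed $k$, but the known bounds on the constant differ by a factor of $k$.

\medskip\noindent\textbf{Main objectives.} Let $f(k)$ be the least number such that, for every $n$, each $k$-edge-deficient temporal graph on $n$ vertices with a long enough lifetime can be explored in $f(k)\,n$ steps from any vertex. The bound in~\cite{LZ} also holds under a weaker hypothesis, namely that each snapshot is connected and lacks at most $k$ edges of one fixed spanning tree. We then say that the temporal graph is \emph{$k$-tree-deficient}. We have two aims:
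\begin{enumerate}
\item[(a)] Find the order of growth of $f(k)$.
\item[(b)] Decide whether tree-deficient graphs are harder to explore than edge-deficient ones.
\end{enumerate}

\noindent\textbf{Practical motivations.} Consider an inspector who must visit all stations of a network whose links are closed according to a known maintenance plan. If $k$ crews are at work and the network is never disconnected, then the inspector faces a $k$-edge-deficient temporal graph. The function $f$ measures the delay that the maintenance can cause.

\medskip\noindent\textbf{Our results.} We first show that $f(k)$ grows polynomially. Logarithms are in base $2$.

\begin{restatable}{theorem}{lowerbound}\label{thm-lower}
Fix $0<\varepsilon\le1$. If $n$ is large enough and $\log^2n\le k\le n^{2-\varepsilon}$, then there is a $k$-edge-deficient temporal graph on $n$ vertices, of arbitrarily long lifetime, in which every exploration takes
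\[
\Omega\Big(n\sqrt k\,\log k\cdot\sqrt{\log k/\log n}\Big)
\]
steps. The hidden constant depends only on $\varepsilon$.
\end{restatable}

The construction keeps about $\sqrt k$ vertices mutually unreachable for $\Omega(n)$ consecutive steps. It starts from the rotating star of~\cite{EHK}, and replaces each fixed leaf of the star by a shallow tree so that few edges are absent at any one time. On the positive side, we obtain the following bound.

\begin{restatable}{theorem}{upperbound}\label{thm-upper}
There is a constant $C$ such that, for all $k\ge1$, every $k$-edge-deficient temporal graph with $n$ vertices and lifetime at least $Cn\sqrt k\log(2k)$ can be explored, from any vertex, within $Cn\sqrt k\log(2k)$ steps.
\end{restatable}

\begin{corollary}
We have $f(k)=\Theta(\sqrt k\log k)$. Moreover, for fixed $\varepsilon>0$ and $n^\varepsilon\le k\le n^{2-\varepsilon}$, the worst-case exploration time of $k$-edge-deficient temporal graphs on $n$ vertices is $\Theta(n\sqrt k\log k)$.
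\end{corollary}

The proof of Theorem~\ref{thm-upper} follows an idea of Chakraborty, Dailly, Foucaud and Klasing~\cite{CDFK}, who studied covers of temporal oriented trees by temporal paths. They observe that two temporal paths with a common vertex can always be spliced in at least one of the two possible ways. From this they deduce that the static graph of temporally connected pairs is perfect, which yields a temporal version of Dilworth's theorem.

We too pass to a static reachability graph. Our underlying graphs are not trees, and we do not obtain perfection. Instead, the splicing argument verifies the cut condition of a bipartite flow problem, much like the matching problem in Fulkerson's proof of Dilworth's theorem~\cite{Ful}. The resulting flow is a random move that preserves a prescribed distribution and, from most vertices, has many possible destinations. Composing such moves at several time scales gives a walk that seldom repeats itself. To obtain many splicing points we use the forward and backward reachability sets of Bastide, Groenland, Michel, Rambaud and Smolarova~\cite{BGMRS}.

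Parts of the two proofs also answer question~(b).

\begin{restatable}{theorem}{treebound}\label{thm-tree}
For all $k\ge1$, every $k$-tree-deficient temporal graph with $n$ vertices and a long enough lifetime can be explored in $\mathcal O(nk)$ steps from any vertex. For fixed $\varepsilon>0$ and $n^\varepsilon\le k\le n$, there are such graphs that require $\Omega(nk)$ steps.
\end{restatable}

Table~\ref{tab-results} compares these bounds with the earlier ones.

\begin{table}[ht]\centering
\begin{tabular}{|l|c|c|c|}\hline
temporal graph class & earlier lower bound & earlier upper bound & this paper\\\hline\hline
$k$-edge-deficient & $\Omega(n\log k)$~\cite{ES} & $\mathcal O(nk\log k)$~\cite{LZ} & $\Theta(n\sqrt k\log k)$\\\hline
$k$-tree-deficient & $\Omega(n\log k)$~\cite{ES} & $\mathcal O(nk\log k)$~\cite{LZ} & $\Theta(nk)$\\\hline
\end{tabular}
\caption{Worst-case exploration times. The new upper bounds hold for all $n$ and all $k\ge2$. The matching lower bounds hold in the ranges of $k$ stated above.}\label{tab-results}
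\end{table}

\noindent\textbf{Further related work.} Much of the literature restricts the degrees or the underlying graph, and not the number of absent edges. If the snapshots have maximum degree $\Delta$, then $\mathcal O(n^{3/2}\sqrt{\Delta\log n})$ steps suffice~\cite{BGMRS}. Carnevale~\cite{Car} showed that $\Omega(\Delta n(1+\log(n/\Delta)))$ steps can be needed. His snapshots lack $k=\Theta(\Delta n)$ edges, so in terms of $k$ his bound is $\Omega(k\log(n^2/k))$, which is polynomially smaller than ours for $k\le n^{2-\varepsilon}$. Underlying graphs of bounded treewidth are treated in~\cite{AGMZ,AS,EHK}. Temporal graphs with connected snapshots whose underlying graph is a cycle with $k$ chords can be explored in $\mathcal O(kn)$ steps~\cite{AGMZ}. They are $(k+1)$-edge-deficient, so Theorem~\ref{thm-upper} improves this bound as well.

\medskip\noindent\textbf{Structure of the paper.} Section~\ref{sec-prelim} fixes the terminology. The lower bound (Theorem~\ref{thm-lower}) is proved in Section~\ref{sec-lower} and the upper bound (Theorem~\ref{thm-upper}) in Section~\ref{sec-upper}. Section~\ref{sec-tree} deals with tree-deficient graphs (Theorem~\ref{thm-tree}), and Section~\ref{sec-conclusion} lists what remains open.

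\section{Preliminaries}\label{sec-prelim}

A \emph{temporal graph} of \emph{lifetime} $L$ is a sequence $\mathcal G=(G_1,\dots,G_L)$ of simple undirected graphs on a common vertex set $V$, where $n=|V|\ge2$. All our snapshots $G_t$ are connected. The underlying graph is $G=\bigcup_tG_t$. An edge is \emph{absent} at step $t$ if it is not in $G_t$. We write $[m]=\{1,\dots,m\}$.

A \emph{walk} during an interval of steps $I=\{p,\dots,p'\}$ is a sequence $v_p,\dots,v_{p'+1}$ such that, for each $t\in I$, either $v_{t+1}=v_t$ or $v_tv_{t+1}\in E(G_t)$. Thus $v_t$ is the position of the agent just before step $t$. An \emph{exploration} is a walk that begins at step $1$ and contains every vertex. When $I$ is fixed, $x\to y$ means that some walk during $I$ starts at $x$ and ends at $y$. Since the agent may wait, $x\to x$ always holds. A \emph{temporal antichain} during $I$ is a set that contains no two distinct vertices $x,y$ with $x\to y$.

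The set of vertices reachable from a given vertex grows at every step until it equals $V$. This gives the following standard fact.

\begin{observation}[\cite{EHK,MS}]\label{obs-travel}
If $|I|\ge n-1$, then $x\to y$ for all $x,y\in V$.
\end{observation}

The only other result that we use without proof is the max-flow min-cut theorem, for finite networks with real or infinite capacities. We make no attempt to optimize constants.

\section{The lower bound}\label{sec-lower}

\lowerbound*

\subsection{A long-lived temporal antichain}\label{sec-construction}

Fix integers $2\le q\le N$ and let $h=\lceil\log_qN\rceil$. For $0\le i\le h$, partition $[N]$ into \emph{blocks of level $i$} according to the value of $\lceil t/q^i\rceil$. The blocks of level $0$ are the singletons, and $[N]$ is the only block of level $h$. The graph has three kinds of vertices.
\begin{itemize}
\item The \emph{centres} $c_1,\dots,c_N$ form a path in this order. The \emph{span} of $c_t$ is $\{t\}$.
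\item For each $r\in[q]$ there is a tree $T_r$ whose leaves are the centres. It has a private \emph{inner vertex} for every level $i\ge1$ and every block $J$ of level $i$. This vertex has span $J$, and its children correspond to the at most $q$ blocks of level $i-1$ inside $J$. The root of $T_r$ is denoted by $x_r$.
\item There may be additional \emph{pendant} vertices, to be specified later.
\end{itemize}
For $i<h$ there are at most $2N/q^i$ blocks of level $i$. Hence each tree has at most $4N/q+1$ inner vertices, and the number of non-pendant vertices is at most $5N+q$.

Time is divided into \emph{periods} of $N$ steps. At the $t$-th step of a period, a centre or inner vertex with span $J$ is \emph{past} if $\max J<t$, \emph{active} if $t\in J$, and \emph{future} if $\min J>t$. The snapshot consists of the path of centres, the tree edges whose two ends have the same status, and one edge from each pendant vertex to a root. The root to which a pendant vertex is attached may change only between periods. See Figure~\ref{fig-lower}.

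\begin{figure}[ht]\centering
\begin{tikzpicture}[v/.style={circle,draw,fill=white,inner sep=2pt},a/.style={circle,draw,fill=black,inner sep=2pt}]
\draw (1,0)--(9,0);
\foreach \i in {1,2,3}{\draw (2,1)--(\i,0);}
\foreach \i in {7,8,9}{\draw (8,1)--(\i,0);}
\draw (5,2)--(5,0);
\draw[dashed] (4,0)--(5,1)--(6,0);
\draw[dashed] (2,1)--(5,2)--(8,1);
\foreach \i in {1,2,3,4,6,7,8,9}{\node[v,label=below:$c_{\i}$] at (\i,0) {};}
\node[a,label=below:$c_5$] at (5,0) {};
\node[v] at (2,1) {};\node[v] at (8,1) {};\node[a] at (5,1) {};
\node[a,label=above:$x_r$] at (5,2) {};
\end{tikzpicture}
\caption{The centres and one of the trees for $q=3$ and $N=9$, at step $5$. Active vertices are black, and absent edges are dashed.}\label{fig-lower}
\end{figure}

\begin{observation}\label{obs-deficient}
Every snapshot is connected, and at most $q^2h$ tree edges are absent from it.
\end{observation}

\begin{proof}
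Every inner vertex has a child with the same status, so it is connected to the path of centres. All children of a past vertex are past, and all children of a future vertex are future. Hence the upper end of an absent tree edge is one of the $qh$ active inner vertices, each of which has at most $q$ children.
\end{proof}

The next lemma says that the roots behave as a temporal antichain within each period.

\begin{lemma}\label{lem-oneroot}
Let $v_1,\dots,v_N$ be the positions of a walk just before the $N$ steps of a period. There is an $r\in[q]$ such that every root or pendant vertex among $v_1,\dots,v_N$ is either $x_r$ or attached to $x_r$ in this period.
\end{lemma}

\begin{proof}
For $t\in[N]$, let $A_r(t)$ consist of the active inner vertices of $T_r$ and the pendant vertices attached to $x_r$. Let $A_0(t)$ be the set of past vertices. The sets $A_0(t),\dots,A_q(t)$ are disjoint. At step $t$, the only neighbour of $A_r(t)\cup A_0(t)$ outside this set is $c_t$. For $t<N$ we also have
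\[
A_r(t)\cup A_0(t)\cup\{c_t\}\subseteq A_r(t+1)\cup A_0(t+1).
\]
So if $v_t\in A_r(t)$ for some $r\in[q]$, then $v_{t'}\in A_r(t')\cup A_0(t')$ for all $t\le t'\le N$. The lemma follows, because $x_r$ and the pendant vertices attached to it lie in $A_r(t)$ for every $t\in[N]$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm-lower}}

We gain a further logarithmic factor by moving pendant vertices between two roots. This is in the spirit of the $\Omega(n\log n)$ lower bound in~\cite{EHK}. The pattern of the moves is a universal family in the sense of Kleitman and Spencer~\cite{KS}.

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $\Lambda=\log n/\log k$, so that $1/2\le\Lambda\le\sqrt k$. Let $q$ be the largest even integer not exceeding $\frac13\sqrt{k/\Lambda}$, and put
\[
N=\lfloor n/7\rfloor,\qquad g=\lfloor q^{\varepsilon/2}\rfloor,\qquad m=\lfloor(\varepsilon/4)\log q\rfloor,\qquad P=qm/2.
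\]
For large $n$ we have $k^{1/5}\le q\le n^{1-\varepsilon/2}\le N$ and $m\ge1$. In particular, $h\le5\Lambda+1\le7\Lambda$.

Choose independent uniform bits $\xi(p,i)$ for $p\in[P]$ and $i\in[g]$. There are at most $(2P)^m=(qm)^m$ ways to choose a set $\Pi\subseteq[P]$ of size $m$ and a map $\beta\colon\Pi\to\{0,1\}$. For each choice, the probability that no $i$ satisfies $\xi(p,i)\ne\beta(p)$ for all $p\in\Pi$ is at most $\exp(-g2^{-m})$. Since $g>2^mm\ln(qm)$ for large $n$, we can fix the bits so that such an $i$ exists for every choice. It then also exists whenever $|\Pi|\le m$.

Apply the construction of Section~\ref{sec-construction} with pendant vertices $z_{j,i}$ for $j\in[q/2]$ and $i\in[g]$. In period $p\in[P]$, attach $z_{j,i}$ to $x_{2j-\xi(p,i)}$. After $P$ periods, repeat the sequence. As $qg\le n^{1-\varepsilon^2/4}$, fewer than $n$ vertices have been used. Add pendant vertices that are always attached to $x_1$ until there are exactly $n$. By Observation~\ref{obs-deficient}, the number of absent edges at any step is at most
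\[
q^2h+qg/2\le8\Lambda q^2\le k .
\]

Consider a walk of fewer than $PN$ steps that begins at step $1$. Each of its positions comes just before a step of one of the first $P$ periods. Let $r(p)$ be the index given by Lemma~\ref{lem-oneroot} for period $p$. Since $P=qm/2$, there is a $j\in[q/2]$ for which the set $\Pi=\{p:r(p)\in\{2j-1,2j\}\}$ has at most $m$ elements. Put $\beta(p)=2j-r(p)$ for $p\in\Pi$, and take $i$ with $\xi(p,i)\ne\beta(p)$ for all $p\in\Pi$. In no period $p\in[P]$ is $z_{j,i}$ attached to $x_{r(p)}$, so the walk misses it. Every exploration therefore takes at least $PN=\Omega(n\sqrt{k/\Lambda}\,\log k)$ steps.
\end{proof}

\section{The upper bound}\label{sec-upper}

\upperbound*

Throughout this section, $\mathcal G$ is $k$-edge-deficient. We may assume that $k\le n^2$. Put $q=\lceil\sqrt k\rceil$, so that $q\le\min\{k,n\}$. We will cover $V$ by $\mathcal O(k)$ short walks of $G$, called pieces, and show that an $\Omega(1/q)$ fraction of any set of pieces can be visited in $\mathcal O(n)$ steps.

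\subsection{Sparse subgraphs and pieces}

The first lemma uses the sparse connectivity certificates of Nagamochi and Ibaraki~\cite{NI}. The balance between the two bounds in it is the source of the factor $\sqrt k$.

\begin{lemma}\label{lem-sparse}
For each $j\in[k]$, the graph $G$ has a connected spanning subgraph $H$ with at most $jn$ edges such that $H\cap G_t$ has at most $2k/j$ components for every $t$.
\end{lemma}

\begin{proof}
For $i=1,\dots,j$, let $H^i$ be a maximal spanning forest of the graph obtained from $G$ by deleting the edges of $H^1,\dots,H^{i-1}$. Let $H=H^1\cup\dots\cup H^j$. Suppose that $H\cap G_t$ is disconnected, and let $Q$ be one of its components. Since $G_t$ is connected, some edge $e$ of $G_t$ leaves $Q$, and $e\notin E(H)$. By maximality, every $H^i$ contains a path between the ends of $e$, and hence an edge leaving $Q$. These $j$ edges are distinct and absent at step $t$. At most $k$ edges are absent, and each of them leaves at most two components.
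\end{proof}

We call a walk of the static graph $G$ \emph{intact} at step $t$ if all its edges are in $G_t$, and \emph{broken} otherwise. The next lemma only uses that $\mathcal G$ is $k$-tree-deficient.

\begin{lemma}\label{lem-pieces}
For every $L'\in[L]$, the set $V$ can be covered by at most $321k$ walks of $G$, each of which has length at most $n/(80k)$ and is broken in at most $L'/80$ of the first $L'$ steps.
\end{lemma}

\begin{proof}
Take a spanning tree of which at most $k$ edges are absent at each step. For an edge $e$ of this tree, let $p(e)$ be the fraction of the first $L'$ steps at which $e$ is absent, so that $\sum_ep(e)\le k$. Take a closed walk that traverses each edge of the tree twice, and give each traversal of $e$ the weight $p(e)+k/n$. The total weight is at most $4k$.

Cut off the longest initial subwalk of weight at most $1/80$, which may be a single vertex. Discard the next traversal, and repeat with the rest. The resulting subwalks cover $V$, and the bound on their weight gives both required properties. Each subwalk other than the last has weight greater than $1/80$ together with the discarded traversal that follows it. So there are at most $320k+1$ subwalks.
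\end{proof}

We call these walks \emph{pieces}. The \emph{base} of a piece is its first vertex, and distinct pieces may have the same base. A piece is \emph{ready} in an interval of at least $n/k$ steps if it is intact in at least half of them. In that case an agent at its base can \emph{tour} it during the interval: the agent walks along the piece and back to the base, and waits whenever the piece is broken.

\subsection{From the exchange property to a flow}

In this subsection we fix an interval $I$ of steps and a spanning subgraph $H$ of $G$. For $x\in V$ and an integer $t$, let $F_t(x)$ be the set of vertices that can be reached from $x$ using the steps of $I$ strictly before $t$. Let $B_t(x)$ be the set of vertices from which $x$ can be reached using the steps of $I$ strictly after $t$. As $t$ increases, $F_t(x)$ grows and $B_t(x)$ shrinks. As in~\cite{BGMRS}, we consider the intersection
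\[
W_t(x)=F_t(x)\cap B_t(x),
\]
which always contains $x$.

An \emph{item} is a vertex or an edge of $H$, and we regard a vertex as its own only end. We say that $x$ \emph{holds} a vertex at step $t\in I$ if this vertex is in $W_t(x)$. It \emph{holds} an edge of $H$ at step $t\in I$ if this edge is in $G_t$ and has an end in $W_t(x)$. Let $A(x)$ be the set of items that $x$ holds at some step. The following is our version of the lemma on intersecting temporal paths in~\cite{CDFK}.

\begin{lemma}\label{lem-exchange}
Let $x,x'\in V$.
\begin{enumerate}
\item[(a)] If $y$ is an end of an item of $A(x)$, then $x\to y$ and $y\to x$.
\item[(b)] If $A(x)\cap A(x')\ne\emptyset$, then $x\to x'$ or $x'\to x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x$ holds an item at step $t$, and let $u\in W_t(x)$ be an end of it. Then $x$ can reach $u$ before step $t$, and $u$ can reach $x$ after step $t$. During step $t$ one can go from any end of the item to any end of it, by crossing it or by waiting. This proves~(a).

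For~(b), assume by symmetry that $x'$ holds the same item at a step $t'\ge t$, and let $u'\in W_{t'}(x')$ be an end of it. Go from $x$ to $u$ before step $t$, go from $u$ to $u'$ at step $t$, wait until step $t'$ is over, and go to $x'$.
\end{proof}

We now turn this property into a random move.

\begin{lemma}\label{lem-spread}
Let $\mu$ be a probability distribution on $V$ with positive values, and let $a,D,\kappa>0$. Suppose that $\deg_H(v)\le D\mu(v)$ for all $v$, that $H\cap G_t$ has at most $\kappa$ components for all $t\in I$, and that $|I|\ge32aD$. Then there are a set $Z\subseteq V$ with $\mu(Z)\le16\kappa a$ and a stochastic matrix $K$ indexed by $V$ such that
\begin{enumerate}
\item[(a)] $\mu K=\mu$;
\item[(b)] $K(x,y)>0$ only if $x\to y$;
\item[(c)] $K(x,y)\le\mu(y)/a$ for all $x\notin Z$ and all $y\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each vertex $v$ the \emph{mass} $\mu(v)$, and each edge of $H$ the mass $1/D$. The items with an end at $v$ then have total mass at most $2\mu(v)$. Let $Z$ be the set of vertices $x$ for which $A(x)$ has mass less than $8a$.

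\begin{claim}
We have $\mu(Z)\le16\kappa a$.
\end{claim}

\begin{proof}
Let $x\in Z$. Call a step $t\in I$ \emph{open} if some edge $e$ of $H\cap G_t$ has exactly one end in $W_t(x)$. Such an edge belongs to $A(x)$, and its other end lies outside $F_t(x)$ or outside $B_t(x)$. In the first case, $e$ has exactly one end in $F_t(x)$ and both ends in $F_{t+1}(x)$. In the second case, it has exactly one end in $B_t(x)$ and both ends in $B_{t-1}(x)$. For a given edge, each case occurs for at most one $t$. Since $A(x)$ contains fewer than $8aD\le|I|/4$ edges, fewer than half of the steps are open.

If $t$ is not open, then the component of $x$ in $H\cap G_t$ lies in $W_t(x)\subseteq A(x)$, and so has $\mu$-measure less than $8a$. At any step, the components of measure less than $8a$ have total measure at most $8a\kappa$. Summing over $t\in I$ gives $\mu(Z)\,|I|/2\le8a\kappa\,|I|$.
\end{proof}

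Build a network with a source, a sink, and a left and a right copy of $V$. The arc from the source to the left copy of $x$ has capacity $\mu(x)$, and so does the arc from the right copy of $x$ to the sink. Whenever $x\to y$, add an arc of capacity $\mu(x)\mu(y)/a$ from the left copy of $x$ to the right copy of $y$. If $x=y\in Z$, make this capacity infinite. Suppose that there is a flow of value $1$, and let $\varphi(x,y)$ be its values on the middle arcs. Both marginals of $\varphi$ equal $\mu$, so $K(x,y)=\varphi(x,y)/\mu(x)$ has the three required properties. It remains to show that every cut has capacity at least $1$.

A cut is given by the set $S$ of left vertices on the source side and the set $U$ of right vertices on the sink side. Its capacity is $2-\mu(S)-\mu(U)+c$, where $c$ is the total capacity of the arcs from $S$ to $U$. Regard $S$ and $U$ as subsets of $V$, and put $X=S\cap U$ and $Y=V\setminus(S\cup U)$. We need to prove that
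\begin{equation}\label{eq-cut}
c\ge\mu(S)+\mu(U)-1=\mu(X)-\mu(Y).
\end{equation}
We may assume that $X\cap Z=\emptyset$, since $c$ is infinite otherwise. For $x\in X$, let
\[
d(x)=\mu(\{y\in U:x\to y\})+\mu(\{y\in S:y\to x\}),
\]
and let $X_0=\{x\in X:d(x)<2a\}$.

\begin{claim}
We have $\mu(X_0)\le\mu(Y)$.
\end{claim}

\begin{proof}
Call an item \emph{outer} if all its ends are in $Y$. The outer items have total mass at most $2\mu(Y)$.

Let $x\in X_0$. By Lemma~\ref{lem-exchange}(a), the vertices of $S\cup U$ that are ends of items of $A(x)$ have measure at most $d(x)<2a$. So the non-outer items of $A(x)$ have mass less than $4a$. As $x\notin Z$, the outer items of $A(x)$ have mass at least $4a$.

Now fix an item held by some $x\in X_0$. Every $x'\in X_0$ that holds this item lies in $S\cap U$, and satisfies $x\to x'$ or $x'\to x$ by Lemma~\ref{lem-exchange}(b). These vertices $x'$ therefore have measure at most $d(x)<2a$.

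Sum $\mu(x)$ times the mass of the item, over all pairs formed by some $x\in X_0$ and an outer item of $A(x)$. The last two paragraphs give $4a\,\mu(X_0)\le2a\cdot2\mu(Y)$.
\end{proof}

In the sum $\sum_{x\in X}\mu(x)d(x)$, each pair $(x,y)\in S\times U$ with $x\to y$ contributes $\mu(x)\mu(y)$ at most twice. Hence
\[
2ac\ \ge\ \sum_{x\in X}\mu(x)d(x)\ \ge\ 2a\,\mu(X\setminus X_0)\ \ge\ 2a\,(\mu(X)-\mu(Y)),
\]
which is~\eqref{eq-cut}.
\end{proof}

\subsection{Touring many pieces in linear time}

An \emph{epoch} is an interval of $5n$ steps. Fix a nonempty set $\mathcal X$ of $s\le321k$ pieces, and put $\delta=2^{-16}$. Let $M=2^R$ be the largest power of two not exceeding $\max\{1,\delta s/(8q)\}$. Then
\begin{equation}\label{eq-M}
\delta s/(16q)<M\le q .
\end{equation}
For $h\ge1$, define
\[
a_h=\frac{\delta\,2^{-3h/4}}{q}\qquad\text{and}\qquad D_h=8h(h+1)\,qn\,2^{-h/2}.
\]

We lay out an epoch as follows. The first $n$ steps are reserved for travel. They are followed by $M$ \emph{slots} of $\lceil n/M\rceil\ge n/k$ steps each, with a \emph{joint} between any two consecutive slots. Joint $m$ lies between slots $m$ and $m+1$. It has \emph{depth} $h\in[R]$ if $m$ is an odd multiple of $M/2^h$, and it then lasts $\lceil32a_hD_h\rceil$ steps. There are $2^{h-1}$ joints of depth $h$. We will use the numerical bounds
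\[
\sum_{h\ge1}2^{-h/4}<6\qquad\text{and}\qquad\sum_{h\ge1}h(h+1)2^{-h/4}<512 .
\]
The slots take at most $n+M\le2n$ steps, and the joints take at most
\[
M+128\,\delta n\sum_{h\ge1}h(h+1)2^{-h/4}\le2n
\]
steps. So the layout fits into the epoch.

\begin{lemma}\label{lem-epoch}
Consider an epoch in which at least $3sM/4$ of the pairs $(P,i)\in\mathcal X\times[M]$ are such that $P$ is ready in slot $i$. From any vertex, an agent can tour at least $M/8$ distinct pieces of $\mathcal X$ during this epoch.
\end{lemma}

\begin{proof}
For $h\ge1$, let $H_h$ be the subgraph given by Lemma~\ref{lem-sparse} for $j=\lceil q2^{-h/2}\rceil$. Let $n_v$ be the number of pieces of $\mathcal X$ with base $v$, and put
\[
\mu(v)=\frac{n_v}{2s}+\sum_{h\ge1}\frac{\deg_{H_h}(v)}{4h(h+1)|E(H_h)|}.
\]
This is a probability distribution with positive values. For $h\le R$ we have $2^h\le q$, so $|E(H_h)|\le2qn2^{-h/2}$ and hence $\deg_{H_h}(v)\le D_h\mu(v)$. Moreover, $H_h\cap G_t$ always has at most $2q2^{h/2}$ components. Apply Lemma~\ref{lem-spread} to each joint $m$, with $H_h$, $a_h$ and $D_h$, where $h$ is the depth of $m$. We obtain a matrix $K_m$ and a set $Z_m$ with
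\begin{equation}\label{eq-Z}
\mu(Z_m)\le32\,\delta\,2^{-h/4}.
\end{equation}

Let $Y_1,\dots,Y_M$ be the Markov chain in which $Y_1$ has law $\mu$ and the transition from $Y_m$ to $Y_{m+1}$ is given by $K_m$. Every $Y_i$ has law $\mu$. Given the chain, make an independent choice in each slot $i$: \emph{select} each piece of $\mathcal X$ with base $Y_i$ with probability $1/(2s\mu(Y_i))$, and select nothing with the remaining probability. Each piece of $\mathcal X$ is then selected in slot $i$ with probability exactly $1/(2s)$.

The agent first travels to $Y_1$, which is possible by Observation~\ref{obs-travel}. In slot $i$ it tours the selected piece if there is one and it is ready, and otherwise it waits. In both cases it ends the slot at $Y_i$. During joint $i$ it moves to $Y_{i+1}$, which is possible by Lemma~\ref{lem-spread}(b). The expected number of slots with a tour is at least $3M/8$. It remains to account for repetitions.

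For slots $i<i'$, the \emph{separator} of $(i,i')$ is the unique joint of least depth between them. A joint $m$ of depth $h$ is the separator of exactly the pairs with $m-M2^{-h}<i\le m<i'\le m+M2^{-h}$. If $Y_m\in Z_m$, we declare the $M2^{-h}$ slots $i'$ in this range \emph{spoiled}. By~\eqref{eq-Z}, the expected number of spoiled slots is at most
\[
\sum_{h=1}^R2^{h-1}\cdot M2^{-h}\cdot32\,\delta\,2^{-h/4}\le96\,\delta M\le M/8 .
\]

Call a pair $i<i'$ with separator $m$ \emph{bad} if $Y_m\notin Z_m$ and the same piece is selected in slots $i$ and $i'$. Let $h$ be the depth of $m$. Condition on any history up to the end of slot $m$ in which $Y_m\notin Z_m$ and a piece $P$ was selected in slot $i$. By Lemma~\ref{lem-spread}(c), the conditional law of $Y_{m+1}$ is at most $\mu/a_h$ pointwise. All later matrices preserve $\mu$, so the same bound holds for $Y_{i'}$. Thus $P$ is selected in slot $i'$ with conditional probability at most $1/(2sa_h)$. Some piece is selected in slot $i$ with probability $1/2$, so the pair is bad with probability at most $1/(4sa_h)$. The expected number of bad pairs is therefore at most
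\[
\sum_{h=1}^R2^{h-1}\cdot(M2^{-h})^2\cdot\frac1{4sa_h}=\frac{M^2q}{8\delta s}\sum_{h=1}^R2^{-h/4}\le M/8 .
\]
For the last inequality, note that the sum is empty if $M=1$, and that $M\le\delta s/(8q)$ otherwise.

If the piece toured in a slot was already toured in an earlier slot, then the later slot is spoiled or is the second member of a bad pair. So the expected number of distinct pieces toured is at least $3M/8-M/8-M/8=M/8$, and some outcome attains this value.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm-upper}}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Let $N=2\lceil128\,\delta^{-1}q\ln(322k)\rceil$. Divide the first $L'=5nN=\mathcal O(n\sqrt k\log(2k))$ steps into $N$ epochs, and take the pieces given by Lemma~\ref{lem-pieces} for this $L'$. We assign sets of pieces to epochs one round at a time, not necessarily in chronological order.

Suppose that at most $N/2$ epochs have been used, and that the set $\mathcal X$ of unassigned pieces is nonempty. Let $s=|\mathcal X|$, and give all $N$ epochs the layout determined by $s$. A piece is broken in at most $L'/80=nN/16$ steps, and it is broken in more than $n/(2M)$ steps of every slot in which it is not ready. Hence it fails to be ready in at most $NM/8$ slots altogether. By averaging over the at least $N/2$ unused epochs, one of them has at most $sM/4$ pairs $(P,i)\in\mathcal X\times[M]$ such that $P$ is not ready in slot $i$. Apply Lemma~\ref{lem-epoch} to this epoch, and assign to it the pieces that are toured.

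By~\eqref{eq-M}, each round multiplies $s$ by at most $1-\delta/(128q)$. Initially $s\le321k$, so no piece is left after $N/2$ rounds. The walk planned for an epoch begins with $n$ steps of travel, so it can be followed wherever the agent stands when the epoch starts. The agent follows these walks in chronological order and waits during the unused epochs. It tours every piece, and so visits every vertex.
\end{proof}

\section{Tree-deficient temporal graphs}\label{sec-tree}

\treebound*

\begin{proof}
For the upper bound, divide the first $L'=5nN$ steps into $N=400k$ epochs, and apply Lemma~\ref{lem-pieces}. Give each epoch $n$ steps of travel followed by a single slot of $n$ steps. A piece is broken in at most $nN/16$ steps, so it is ready in the slots of at least $7N/8=350k$ epochs. There are at most $321k$ pieces, so we can greedily assign them to distinct epochs in which they are ready. In each epoch the agent travels to the base of the assigned piece, if there is one, and tours it.

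For the lower bound, we may assume that $\varepsilon\le1$ and that $n$ is large. Use the construction of Section~\ref{sec-construction} with $N=\lfloor n/7\rfloor$ and $q=\lfloor\varepsilon k/8\rfloor$. Then $n^{\varepsilon/2}\le q\le N$, so $h\le3/\varepsilon$ and $5N+q\le n$. Add pendant vertices that are always attached to $x_1$ until there are $n$ vertices. Consider the spanning tree formed by the path of centres, the pendant edges, and the edge from each inner vertex to its first child. An edge of this tree is absent only if it joins an active inner vertex to its first child, so at most $qh\le k$ of its edges are absent at any step. By Lemma~\ref{lem-oneroot}, visiting all $q$ roots takes at least $(q-1)N=\Omega(nk)$ steps.
\end{proof}

\section{Conclusion}\label{sec-conclusion}

We have shown that $k$ missing edges slow down exploration by a factor of $\Theta(\sqrt k\log k)$ in the worst case, and by a factor of $\Theta(k)$ if only the edges of a spanning tree are controlled. In the first case, the factor $\sqrt k$ comes from temporal antichains that survive for a linear number of steps, and the factor $\log k$ comes from redistributing vertices among the members of such an antichain.

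Our bounds do not match for every pair $(n,k)$. For $\log^2n\le k\le n^{o(1)}$ they differ by a factor of order $\sqrt{\log n/\log k}$, which arises from the depth of the trees in Section~\ref{sec-construction}. For smaller $k$, Theorem~\ref{thm-lower} does not apply. In particular, we do not know whether the constant in the linear bound becomes polylogarithmic in $k$ when $k$ is fixed and $n$ tends to infinity. Theorem~\ref{thm-lower} also excludes $k=n^{2-o(1)}$.

Finally, the exchange property of~\cite{CDFK} entered our proof only through Lemma~\ref{lem-exchange}, which makes no assumption on the underlying graph. It would be interesting to know which other static min--max theorems it makes available in temporal graphs.

\begin{thebibliography}{99}

\bibitem{AGMZ} D.~Adamson, V.~V.~Gusev, D.~Malyshev and V.~Zamaraev. Faster exploration of some temporal graphs. In \emph{Proceedings of SAND 2022}.

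\bibitem{AS} D.~Adamson and P.~G.~Spirakis. Exploration of always $S$-connected temporal graphs. arXiv:2602.19657, 2026.

\bibitem{BGMRS} P.~Bastide, C.~Groenland, L.~Michel, C.~Rambaud and P.~Smolarova. Improved exploration of temporal graphs. arXiv:2511.22604, 2025.

\bibitem{Car} D.~Carnevale. Hiding a vertex from the temporal explorer: a lower bound for degree-bounded temporal graphs. arXiv:2610.06228, 2026.

\bibitem{CDFK} D.~Chakraborty, A.~Dailly, F.~Foucaud and R.~Klasing. Algorithms and complexity for path covers of temporal DAGs: when is Dilworth dynamic? arXiv preprint, 2024. Conference version in \emph{Proceedings of MFCS 2024}, LIPIcs 306, Article 38.

\bibitem{EHK} T.~Erlebach, M.~Hoffmann and F.~Kammer. On temporal graph exploration. \emph{Journal of Computer and System Sciences}, 119:1--18, 2021.

\bibitem{ES} T.~Erlebach and J.~T.~Spooner. Exploration of $k$-edge-deficient temporal graphs. \emph{Acta Informatica}, 59:387--407, 2022.

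\bibitem{Ful} D.~R.~Fulkerson. Note on Dilworth's decomposition theorem for partially ordered sets. \emph{Proceedings of the American Mathematical Society}, 7:701--702, 1956.

\bibitem{KS} D.~J.~Kleitman and J.~Spencer. Families of $k$-independent sets. \emph{Discrete Mathematics}, 6:255--262, 1973.

\bibitem{LZ} I.~Lahtin and V.~Zamaraev. Exploration of $k$-edge-deficient temporal graphs in linear time. arXiv:2605.15833, 2026.

\bibitem{MS} O.~Michail and P.~G.~Spirakis. Traveling salesman problems in temporal graphs. \emph{Theoretical Computer Science}, 634:1--23, 2016.

\bibitem{NI} H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica}, 7:583--596, 1992.

\end{thebibliography}
\end{document}
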